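\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\set}[1]{\mathscr{#1}}
\newcommand{\XX}{\set{X}}
\newcommand{\YY}{\set{Y}}
\newcommand{\WW}{\set{W}}
\newcommand{\PP}{\set{P}}
\newcommand{\MM}{\set{M}}
\newcommand{\LL}{\set{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\set{R}}
\newcommand{\RRo}{\set{R}_{out}}
\newcommand{\RRi}{\set{R}_{in}}
\newcommand{\RRc}{\set{R}_{cut}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\title{Short Proofs for the Gray-Wyner Network with Receiver Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Timo, Grant, Chan and Kramer studied the Gray-Wyner network with side information at both receivers. Their main theorem is an outer bound, expressed through an auxiliary random variable, which is tight for three special networks. We show that this variable may always be taken to be constant. The bound is therefore exactly the cut-set bound, and one use of Fano's inequality per receiver proves it. Tightness for all three networks follows from a single code, in which the receivers read prefixes of the same bit stream. We also give a short proof of the accompanying inner bound, and we determine all sources for which the outer bound is tight.
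\end{abstract}

\section{Introduction}

Bounds in network source coding are usually written as unions over auxiliary random variables, and these variables account for most of the work in the proofs. A converse must extract them from a block code and limit their alphabets. A coding theorem must supply them with code books. It is worth asking, for a given bound, whether they are needed.

We ask this for the network of Gray and Wyner~\cite{GW}, where one transmitter serves two receivers over a public channel and two private channels. Timo, Grant, Chan and Kramer~\cite{TGCK} added side information at each receiver. Their main result is an outer bound with an auxiliary variable $W$~\cite[Thm.~1]{TGCK}. Their argument, the only one we know for this theorem, expands the message entropies letter by letter, identifies $W$ with the public message, applies time sharing, and reduces the alphabet of $W$ with the support lemma. They also derive an inner bound, and they state without proof that the outer bound is tight for three networks. Shayevitz and Wigger~\cite{SW} later gave a more general inner bound using doubly binned code books. Benammar and Zaidi~\cite{BZ} proved that code optimal when one receiver's demand contains the other's, and they recover the three networks as special cases.

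Our observation is that a constant $W$ gives the largest region in the outer bound. The theorem is thus equivalent to the classical cut-set bound, and none of the four steps above is required. This also shows what a matching code must do: each receiver must succeed once it holds enough bits in total, whichever channel delivered them. Random binning provides such a code.

We prove all seven theorems of~\cite{TGCK} using only elementary probability, the chain rule and Fano's inequality. Section~\ref{Sec:2} fixes the model, and Section~\ref{Sec:3} contains the whole proof of the main theorem. Section~\ref{Sec:4} treats the inner bound and Section~\ref{Sec:5} the three networks. Section~\ref{Sec:6}, on which nothing else depends, goes beyond~\cite{TGCK} and shows that our condition for tightness is also necessary.

\section{The Gray-Wyner Problem with Side Information}\label{Sec:2}

Let $(X_i,Y_i,U_i,V_i)$, $i=1,2,\ldots$, be i.i.d.\ copies of $(X,Y,U,V)$, which has distribution $\QQ$ on a finite set $\XX\times\YY\times\set{U}\times\set{V}$. A code of block length $n$ consists of three maps. The transmitter maps $(X^n,Y^n)$ to indices $(M_0,M_1,M_2)\in\MM_0\times\MM_1\times\MM_2$, and sends $M_j$ on channel $j$. The $x$-receiver estimates $X^n$ from $(M_0,M_1,U^n)$, and the $y$-receiver estimates $Y^n$ from $(M_0,M_2,V^n)$. Write $P_e$ for the larger of the two block error probabilities. Logarithms are to base two.

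\begin{definition}[Achievable Rate]
The region $\RR$ consists of the triples $(R_0,R_1,R_2)$ such that, for every $\epsilon>0$ and all large $n$, some code has $P_e\le\epsilon$ and $\log|\MM_j|\le n(R_j+\epsilon)$ for $j=0,1,2$.
\end{definition}

By definition $\RR$ is closed and its members are non-negative. All regions below are likewise sets of non-negative triples.

Let $\PP$ be the family of distributions $p(w|x,y)\QQ(x,y,u,v)$ in which the alphabet of $W$ satisfies $|\WW|\le|\XX||\YY|+3$. For $p\in\PP$, put
\begin{equation*}
\mu_p\triangleq\max\big\{I_p(X,Y;W|U),\,I_p(X,Y;W|V)\big\}.
\end{equation*}

\section{The Outer Bound}\label{Sec:3}

The outer bound of~\cite{TGCK} is the union of the regions
\begin{equation*}
\RRo^{(p)}:\quad\left\{
\begin{array}{rcl}
R_0&\ge&\mu_p\\
R_0+R_1&\ge&\mu_p+H_p(X|W,U)\\
R_0+R_2&\ge&\mu_p+H_p(Y|W,V).
\end{array}\right.
\end{equation*}
The cut-set region is
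\begin{equation*}
\RRc:\quad\left\{
\begin{array}{rcl}
R_0+R_1&\ge&H(X|U)\\
R_0+R_2&\ge&H(Y|V).
\end{array}\right.
\end{equation*}

\begin{theorem}[Outer Bound]\label{Thm:out}
Every achievable triple lies in $\RRo^{(p)}$ for some $p\in\PP$. More precisely,
\begin{equation*}
\RR\subseteq\RRc=\bigcup_{p\in\PP}\RRo^{(p)}.
\end{equation*}
\end{theorem}

\begin{remark}
The first sentence is~\cite[Thm.~1]{TGCK}. The inclusion is the usual converse to the Slepian-Wolf theorem~\cite{SlW}. The equality, which we have not seen noted before, shows that the two statements have the same strength.
\end{remark}

\subsection{Proof: Theorem~\ref{Thm:out}}

For any code, Fano's inequality gives
\begin{align}
\notag nH(X|U)&=I(X^n;M_0,M_1|U^n)\\
\notag &\qquad+H(X^n|M_0,M_1,U^n)\\
\label{Eq:fano}&\le\log|\MM_0||\MM_1|+1+nP_e\log|\XX|.
\end{align}
Divide by $n$, and let $n\to\infty$ and then $\epsilon\to0$. Every achievable triple thus has $R_0+R_1\ge H(X|U)$ and, by symmetry, $R_0+R_2\ge H(Y|V)$. If $W$ is constant, then $p\in\PP$, $\mu_p=0$ and $\RRo^{(p)}=\RRc$. This proves the first sentence.

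For the equality, note that every $p\in\PP$ satisfies
\begin{align*}
\mu_p+H_p(X|W,U)&\ge I_p(X;W|U)+H_p(X|W,U)\\
&=H(X|U),
\end{align*}
and likewise for $(Y,V)$. Hence $\RRo^{(p)}\subseteq\RRc$. \done

\section{The Inner Bound}\label{Sec:4}

For $p\in\PP$, define
\begin{equation*}
\RRi^{(p)}:\quad\left\{
\begin{array}{rcl}
R_0&\ge&\mu_p\\
R_1&\ge&H_p(X|W,U)\\
R_2&\ge&H_p(Y|W,V).
\end{array}\right.
\end{equation*}
The following is~\cite[Thm.~2]{TGCK}.

\begin{theorem}[Inner Bound]\label{Thm:in}
$\RR$ contains the closure of $\bigcup_{p\in\PP}\RRi^{(p)}$.
\end{theorem}

\begin{remark}
The proof in~\cite{TGCK} uses strong typicality, a covering bound and the Markov lemma. These become unnecessary if $W^n$ has exactly the desired distribution. Our proof combines two known ideas. The transmitter selects $W^n$ with exponential clocks, as in Li and El~Gamal~\cite{LE}. A receiver then identifies this sample within a list by its hash, as in Braverman and Rao~\cite{BR}. Li and Anantharam's short proof of the Wyner-Ziv theorem~\cite{LA} is closely related. In place of their Poisson matching lemma we need only $1-e^{-t}\le t$.
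\end{remark}

\subsection{A Binning Lemma}

A \emph{labeling} of a finite set gives each member an infinite string of fair bits, all bits being independent. Labelings are known at all terminals. They are drawn independently of each other and of everything else. Fix $\delta>0$ and write
\begin{equation*}
k(r)\triangleq\lceil n(r+2\delta)\rceil.
\end{equation*}
To \emph{recover} a variable will mean to find it with error probability tending to zero as $n\to\infty$. The lemma below is Cover's random binning argument~\cite{Cover}.

\begin{lemma}\label{Lem:bin}
(a) Let $A$ be a random member and $\LL$ a random subset of a labeled set, with $(A,\LL)$ independent of the labeling. If $\Pr[A\notin\LL]\to0$ and $\EE|\LL|\le2^{n(r+\delta)}$, then $A$ can be recovered from $\LL$ and the first $k(r)$ bits of its label.

(b) If $(A_i,B_i)$, $i\le n$, are i.i.d.\ copies of a finite-valued pair $(A,B)$, independent of the labeling, then $A^n$ can be recovered from $B^n$ and the first $k(H(A|B))$ bits of its label.
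\end{lemma}

\emph{Proof:} (a) Output any member of $\LL$ whose label begins with the given bits. Given $(A,\LL)$, each wrong member matches with probability $2^{-k(r)}$. The error probability is therefore at most $\Pr[A\notin\LL]+2^{-n\delta}$.

(b) Take $\LL=\{a^n:p(a^n|B^n)\ge2^{-n(H(A|B)+\delta)}\}$. This list has at most $2^{n(H(A|B)+\delta)}$ members, and $\Pr[A^n\notin\LL]\to0$ by the law of large numbers. \done

We may apply the lemma twice in succession, since the second step has the correct input unless the first step fails. Also, some realization of a random code has a sum of error probabilities no larger than the average. It therefore suffices to construct random codes.

\subsection{Proof: Theorem~\ref{Thm:in}}

\subsubsection{Code Construction}
Fix $p\in\PP$, extended to sequences as a product distribution. Label $\WW^n$, $\XX^n$ and $\YY^n$. Give each $w^n\in\WW^n$ a \emph{clock} $\xi(w^n)$. The clocks are i.i.d.\ exponential variables of mean one, independent of the source and the labelings.

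\subsubsection{Encoding}
Put $q(w^n)=p(w^n|X^n,Y^n)$. The transmitter takes $W^n$ to minimize $\xi(w^n)/q(w^n)$ over the support of $q$. Call the minimum $\tau$. Given the four source sequences, these ratios are independent exponentials whose rates $q(w^n)$ sum to one. So the conditional probability that $W^n=w^n$ and $\tau>t$ is
\begin{equation*}
\int_t^\infty q(w^n)e^{-q(w^n)s}\,e^{-(1-q(w^n))s}\,ds=q(w^n)e^{-t}.
\end{equation*}
Thus the tuples $(W_i,X_i,Y_i,U_i,V_i)$ are exactly i.i.d.\ with distribution $p$, and $\tau$ is exponential with mean one.

Channels $0$, $1$ and $2$ carry the first $k(\mu_p)$, $k(H_p(X|W,U))$ and $k(H_p(Y|W,V))$ bits of the labels of $W^n$, $X^n$ and $Y^n$ respectively.

\subsubsection{Decoding}
The $x$-receiver forms the list
\begin{equation*}
\LL=\big\{w^n:\xi(w^n)\le2^{n(\mu_p+\delta)}p(w^n|U^n)\big\}.
\end{equation*}
The clocks are independent of $U^n$ and satisfy $\Pr[\xi\le t]\le t$, so $\EE|\LL|\le2^{n(\mu_p+\delta)}$. Since $\xi(W^n)=\tau q(W^n)$, we have $W^n\in\LL$ exactly when
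\begin{equation*}
\frac{\log\tau}{n}+\frac1n\sum_{i=1}^n\log\frac{p(W_i|X_i,Y_i)}{p(W_i|U_i)}\le\mu_p+\delta.
\end{equation*}
By the law of large numbers, the left side tends in probability to
\begin{equation*}
H_p(W|U)-H_p(W|X,Y)=I_p(X,Y;W|U)\le\mu_p,
\end{equation*}
where the equality uses the Markov chain $W\minuso(X,Y)\minuso U$. The receiver therefore recovers $W^n$ by Lemma~\ref{Lem:bin}(a). It then recovers $X^n$ by Lemma~\ref{Lem:bin}(b) with $B=(W,U)$. The $y$-receiver is symmetric. As $\delta$ is arbitrary and $\RR$ is closed, the theorem follows. \done

\section{The Three Simple Networks}\label{Sec:5}

Write $\alpha=H(X|U)$ and $\beta=H(Y|V)$. Call a function $T$ of $(X,Y)$ \emph{common} if
\begin{equation*}
H(T|X,U)=H(T|Y,V)=0.
\end{equation*}
In words, all three terminals know $T$ once decoding has succeeded.

\begin{theorem}[Tightness]\label{Thm:tight}
If some common $T$ satisfies
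\begin{equation}\label{Eq:cond}
\min\{H(T|U),H(T|V)\}\ge\min\{\alpha,\beta\},
\end{equation}
then $\RR=\RRc=\bigcup_{p\in\PP}\RRo^{(p)}$.
\end{theorem}

\begin{remark}
For the public channel alone, Sgarro~\cite{Sgarro} solved the case $X=Y$, and Wyner, Wolf and Willems~\cite{WWW} solved the case $U=Y$, $V=X$. The idea of letting differently informed receivers read different amounts of one bin index appears in Feder and Shulman~\cite{FS}. It also underlies the nested bins of Tian and Diggavi~\cite{TD}, which are used in~\cite{SW,BZ}. Our proof needs only Theorem~\ref{Thm:out} and Lemma~\ref{Lem:bin}(b). It has no auxiliary code book and no split rates to eliminate.
\end{remark}

\subsection{Proof: Theorem~\ref{Thm:tight}}

By Theorem~\ref{Thm:out}, it suffices to achieve a given $(R_0,R_1,R_2)\in\RRc$. By symmetry, assume $\alpha\le\beta$. Since $T$ is common,
\begin{align*}
\alpha&=H(T|U)+H(X|T,U),\\
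\beta&=H(T|V)+H(Y|T,V).
\end{align*}
Hence~\eqref{Eq:cond} gives $H(X|T,U)=0$ and $\alpha=H(T|U)\le H(T|V)$.

\subsubsection{Encoding}
Label the possible values of $T^n$ and, independently, those of $Y^n$. Form one bit stream: the first $k(H(T|V))$ bits of the label of $T^n$, followed by the label of $Y^n$. Channel $0$ carries the first $\lceil nR_0\rceil$ bits of the stream. Both private channels resume where channel $0$ stops, and channel $j$ carries $\lceil n(R_j+5\delta)\rceil$ bits.

\subsubsection{Decoding}
Let $n\ge2/\delta$. The $x$-receiver holds a prefix of the stream of length at least $n(\alpha+5\delta)\ge k(H(T|U))$. As $H(T|U)\le H(T|V)$, the first $k(H(T|U))$ bits all come from the label of $T^n$. The receiver recovers $T^n$ by Lemma~\ref{Lem:bin}(b), and $(T^n,U^n)$ determines $X^n$.

The $y$-receiver holds a prefix of length at least
\begin{equation*}
n(\beta+5\delta)\ge k(H(T|V))+k(H(Y|T,V)).
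\end{equation*}
It recovers $T^n$ and then $Y^n$, both by Lemma~\ref{Lem:bin}(b). As $\delta$ is arbitrary, the triple is achievable. \done

\subsection{$\RR$ for the Three Networks}

Theorems 3, 5 and 6 of~\cite{TGCK} assert that $\RR$ is the closure of $\bigcup_p\RRo^{(p)}$ in the following three cases. The union is closed by Theorem~\ref{Thm:out}, so we need only a common $T$ satisfying~\eqref{Eq:cond}.
\begin{itemize}
\item \emph{One source:} $X=Y$. Take $T=X$. Then $H(T|U)=\alpha$ and $H(T|V)=\beta$.
\item \emph{Degraded network:} $Y=(X,Z)$, and $(X,Z)\minuso U\minuso V$ is a Markov chain. Take $T=X$. Then $H(T|V)\ge H(T|U,V)=H(T|U)=\alpha$.
\item \emph{Complementary delivery:} $U=Y$ and $V=X$. Take $T=(X,Y)$. Then $H(T|U)=\alpha$ and $H(T|V)=\beta$.
\end{itemize}

\subsection{A Second Description of $\RR$}

For a distribution $p=p(a,b|x,y)\QQ(x,y,u,v)$ on finite alphabets, define
\begin{equation*}
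\RR^{(p)*}:\quad\left\{
\begin{array}{rcl}
R_0&\ge&\max\{H_p(X|A,U),H_p(Y|B,V)\}\\
R_1&\ge&I_p(X;A|U)\\
R_2&\ge&I_p(Y;B|V).
\end{array}\right.
\end{equation*}

\begin{theorem}\label{Thm:alt}
For every source, $\bigcup_p\RR^{(p)*}=\RRc$. It suffices to let $A$ take $|\XX|+1$ values and $B$ take $|\YY|+1$ values.
\end{theorem}

For one source and for complementary delivery we have just shown that $\RR=\RRc$. In these two cases Theorem~\ref{Thm:alt} therefore gives Theorems 4 and 7 of~\cite{TGCK}, including their cardinality bounds.

\emph{Proof:} Adding the constraints on $R_0$ and $R_j$ shows that $\RR^{(p)*}\subseteq\RRc$. Conversely, given a triple in $\RRc$, choose $\theta\in[0,1]$ with $\theta\alpha=\min\{R_0,\alpha\}$. Let $A$ be a copy of $X$ that is replaced by an erasure symbol with probability $\theta$, independently of the source. Then $H(X|A,U)=\theta\alpha\le R_0$ and $I(X;A|U)=\max\{\alpha-R_0,0\}\le R_1$. Obtain $B$ from $Y$ in the same way. \done

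\section{When the Outer Bound is Tight}\label{Sec:6}

The code of Section~\ref{Sec:5} covers every source for which the outer bound is tight.

\begin{theorem}\label{Thm:nec}
If $\RR=\RRc$, then some common $T$ satisfies~\eqref{Eq:cond}.
\end{theorem}

\begin{remark}
Without side information, the $T$ constructed below is the common part of G\'acs and K\"orner~\cite{GK}. In that case the theorem follows from Ahlswede and K\"orner's description of $H(T)$ as the largest public rate at which both cut-set inequalities can be equalities~\cite{AK}.
\end{remark}

\begin{remark}
If $\QQ$ has full support and $|\XX|,|\YY|\ge2$, then every common $T$ is constant, while $\alpha,\beta>0$. The outer bound is therefore loose for every such source.
\end{remark}

\subsection{Proof: Theorem~\ref{Thm:nec}}

Put $S=(X,Y)$. Call two values of $S$ \emph{adjacent} if both occur, with positive probability, together with the same value of $(X,U)$ or the same value of $(Y,V)$. Let $T$ be the connected component containing $S$. Then $T$ is common.

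Put $r=\min\{\alpha,\beta\}$, and take a sequence of codes achieving $(r,\alpha-r,\beta-r)\in\RRc$. As in~\eqref{Eq:fano}, Fano's inequality shows that $I_n\triangleq I(X^n;M_0,M_1|U^n)$ is at least $n\alpha-o(n)$. Hence
\begin{align}
\label{Eq:big}H(M_0|U^n)&\ge I_n-\log|\MM_1|\ge nr-o(n),\\
\label{Eq:small}H(M_0|X^n,U^n)&\le\log|\MM_0||\MM_1|-I_n\le o(n),
\end{align}
and likewise for $(Y,V)$. We claim that $H(M_0|T^n)=o(n)$. This gives $H(M_0|U^n)\le nH(T|U)+o(n)$, so $H(T|U)\ge r$ by~\eqref{Eq:big}. In the same way $H(T|V)\ge r$, and~\eqref{Eq:cond} follows.

To prove the claim, let $J$ be an independent uniform index in $\{1,\ldots,n\}$. Identify $(S,T,U,V)$ with $(S_J,T_J,U_J,V_J)$, and set $G=(J,M_0,S^{J-1},T_{J+1}^n)$. Then $G\minuso S\minuso(U,V)$ is a Markov chain. Since $M_0$ is a function of $S^n$, the chain rule gives
\begin{align*}
&H(M_0|T^n)\\
&\quad=\sum_i\big[H(S_i|T_i)-H(S_i|M_0,S^{i-1},T^n)\big]\\
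&\quad=nI(G;S|T),\\
&H(M_0|X^n,U^n)\\
&\quad=\sum_i\big[H(S_i|X_i,U_i)-H(S_i|M_0,S^{i-1},X^n,U^n)\big]\\
&\quad\ge nI(G;S|X,U),
\end{align*}
where the last step holds because $(X^n,U^n)$ determines $T^n$. By~\eqref{Eq:small}, $I(G;S|X,U)\to0$, and similarly $I(G;S|Y,V)\to0$.

Let $P_s$ be the distribution of $G$ given $S=s$. By the Markov chain, $I(G;S|X,U)$ is an average of the divergences $D(P_s\|P_{G|X=x,U=u})$, with weights $\Pr[S=s,U=u]$ that do not depend on $n$. The same holds for $(Y,V)$. Pinsker's inequality, $\|P-P'\|_1^2\le(2\ln2)D(P\|P')$, and the triangle inequality now give $\|P_s-P_{s'}\|_1\to0$ for adjacent $s,s'$, and hence for any $s,s'$ in one component $t$.

The distribution $\bar P_t$ of $G$ given $T=t$ is a mixture of these $P_s$. So for $s\in t$ we have $\|P_s-\bar P_t\|_1\to0$ and $\bar P_t\ge\Pr[S=s]P_s$. Using $\ln z\le z-1$, and summing over the support of $\bar P_t$,
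\begin{align*}
(\ln2)D(P_s\|\bar P_t)&\le\sum_g\frac{P_s(g)}{\bar P_t(g)}\big(P_s(g)-\bar P_t(g)\big)\\
&\le\frac{\|P_s-\bar P_t\|_1}{\Pr[S=s]}\to0.
\end{align*}
Averaging over $s$ gives $I(G;S|T)\to0$, which proves the claim. \done

\section{Conclusion}

The outer bound of Timo, Grant, Chan and Kramer equals the cut-set bound, so Fano's inequality alone proves it. It is tight exactly when a common function satisfies~\eqref{Eq:cond}, and then a single stream of bin bits achieves the whole region. Their three networks are instances of this condition. For the remaining sources $\RR$ is strictly smaller than the outer bound, and we have not determined it.

\end{document}
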